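\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.4cm]{geometry}

\title{Topological boundary invariants at finite density \\ for interacting Floquet systems and quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\QM}{{\mathbb Q}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Vv}{{\cal V}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator*{\Lim}{Lim}

\begin{document}

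\maketitle

\begin{abstract}
For independent particles, the odd Chern numbers of a Floquet system are known to agree with invariants of its boundary dynamics. This correspondence is extended to charge conserving interacting systems with a quasi-local effective Hamiltonian, in every dimension, for strong and weak invariants, and at every density. The invariants become functions of the fugacity. The strong ones are shown to be logarithmic derivatives of a rational function whose zeros and poles are zeros of the one-site partition function. From dimension four on, only roots of unity can occur. For lattice fermions this determines the invariants at all densities. It also gives obstructions for interacting quantum walks in three dimensions.
\end{abstract}

\section{Introduction}

A periodically driven lattice system can have boundary states which the bands of its Floquet operator do not explain \cite{RLBL}. For independent particles, Sadel and Schulz-Baldes \cite{SS} proved in every dimension that the odd Chern numbers of the periodized bulk evolution equal those of a unitary on the boundary. The two-dimensional case was obtained independently in \cite{GT} and extended to mobility gaps in \cite{ST}. With interactions, the existing theory is mostly two-dimensional and rests on the index of one-dimensional automata \cite{GNVW,PFMPV,RWW}. For charge conserving systems in two dimensions, Zhang and Levin labelled the edge dynamics by a rational function of the fugacity \cite{ZL1} and found matching bulk invariants \cite{ZL2}. Their rigorous arguments concern strictly local unitaries. In higher dimensions there are response calculations for examples \cite{LSGR}, as well as homotopy-theoretic relations between strictly local automata in adjacent dimensions \cite{JY,Lud}. In this paper, the correspondence of \cite{SS} is proved for interacting systems in arbitrary dimension, and the dependence of the invariants on the density is determined.

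\vspace{.2cm}

Each site of $\ZM^d$ carries a finite-dimensional space $\hh$ with a non-negative integer charge and a unique vacuum. Its partition function $Z(z)$ is the trace of $z^{\rm charge}$. Thus $Z=(1+z)^L$ for fermions with $L$ orbitals, $Z=1+z$ for a spin $\frac12$, and $Z=1+2z$ for electrons without double occupancy. The Hamiltonian conserves the charge and has rapidly decaying interactions of any strength. It need not be homogeneous in space. The gap hypothesis of \cite{SS} is replaced by its consequence that the Floquet operator has a quasi-local effective Hamiltonian. One then has a periodized evolution $V$ in the bulk and a unitary $\widetilde V$ on the boundary of a half-space. Their Chern numbers are defined as in \cite{SS}, but with many-body operators and with the grand canonical trace at fugacity $z$, see Definitions~\ref{def-Bulk} and \ref{def-Edge}.

\begin{theo}
\label{theo-BBC}
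Let $J\subset\{1,\ldots,d-1\}$ be of odd cardinality. For every boundary condition, $\widetilde{\Ch}_J(\widetilde V)$ is a smooth function of $z\in[0,\infty)$ vanishing at $0$, and
$$
\Ch_{\{0\}\cup J\cup\{d\}}(V)\;=\;z\,\partial_z\;\widetilde{\Ch}_J(\widetilde V)\;.
$$
\end{theo}

For independent fermions, the coefficient of $z$ in this identity gives Corollary~1 of \cite{SS}. A priori the invariants are merely smooth in $z$, so that sectors with finitely many particles do not control positive densities. The second result shows that the invariants are in fact rigid.

\begin{theo}
\label{theo-Quant}
Let $Z_1,\ldots,Z_q$ be the distinct irreducible factors of $Z$ in $\ZM[z]$, with $Z_i(0)=1$, and let $|J|=2k-1$. If $d=2k$, there are integers $\nu_1,\ldots,\nu_q$ such that for all $z\geq0$
$$
\widetilde{\Ch}_J(\widetilde V)\;=\;(z\,\partial_z)^k\,\log\Pi(z)\;,
\qquad
\Pi\;=\;Z_1^{\nu_1}\cdots Z_q^{\nu_q}\;.
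$$
If $k\geq 2$, then $\nu_i=0$ unless $Z_i$ is cyclotomic. For $d>2k$ the same holds with real exponents, provided that $V$ is periodic in the directions outside $J\cup\{d\}$.
\end{theo}

Periodicity can be replaced by independent disorder (Corollary~\ref{coro-Random}). For lattice fermions one gets $\Pi=(1+z)^\nu$, where $\nu$ is the Chern number of the one-particle sector. In $d=2$, the charge pumped along the edge per period is therefore exactly $\nu$ times the filling. In that dimension $\Pi$ is, up to normalization, the function of \cite{ZL1}, now obtained for dynamics with tails. The restriction to roots of unity has no two-dimensional counterpart. It implies, for example, that electrons without double occupancy have no non-zero strong invariant in $d=4,6,\ldots$, although they do in $d=2$.

\vspace{.2cm}

Theorem~\ref{theo-BBC} is proved in Section~\ref{sec-BBC} by Chern-Weil theory, with cumulants as invariant polynomials. The proof of Theorem~\ref{theo-Quant} in Section~\ref{sec-Quant} combines a $K$-theoretic rationality statement with congruences for the Taylor coefficients at $z=0$. In Section~\ref{sec-QW} both theorems are applied to interacting quantum walks, and their sharpness is discussed. Notations and locality estimates for extensive observables are collected in Appendix~\ref{app-ext} and will be used freely.

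\section{Many-body Floquet operators and their invariants}
\label{sec-Bulk}

Let $t\mapsto H(t)=H(t)^*\in\Ll$ be a $2\pi$-periodic, piecewise smooth family of extensive observables on the Fock space $\Ff=\bigoplus_n\Ff_n$. It is bounded on each sector $\Ff_n$ of charge $n$, so that $\imath\,\partial_tU(t)=H(t)U(t)$ with $U(0)=\one$ has a unitary solution. The standing hypothesis is
\begin{equation}
\label{eq-Eff}
U(2\pi)\;=\;e^{-2\pi\imath h}\qquad\mbox{for some }h=h^*\in\Ll\;.
\end{equation}
For independent fermions with a quasi-energy gap, $h$ is the second quantization of the effective Hamiltonian of \cite{SS}. The hypothesis also holds if $U(2\pi)$ is a product of commuting local gates, which is the strictly local form of the localization condition in \cite{PFMPV,ZL1,ZL2}. It is preserved under conjugation by any interacting evolution, and further examples are given in Section~\ref{sec-QW}. It is not expected for generic drives, which heat up.

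\vspace{.2cm}

Following \cite{RLBL,SS}, one runs $2H(2t)$ on $[0,\pi]$ and $-2h$ on $(\pi,2\pi]$. The resulting periodized evolution satisfies $V(0)=V(2\pi)=\one$. Any evolution with this property will be called a loop, and from now on $H$ denotes its Hamiltonian. All results hold for arbitrary loops. After a reparametrization of time, $H$ is smooth and periodic.

\vspace{.2cm}

Let us fix a partition $\{1,\ldots,d\}=I\cup M\cup K$. Derivatives are taken in the directions $I$ and volume averages in the directions $K$. The Hamiltonian is supposed to lie in $\Ll_M$, that is, to decay in the directions $M$. The theorems concern $M=\emptyset$, but other sets are needed in the proofs. Set $\nabla_0=\partial_t$ and $\nabla_jA=\imath[A,Q_j]$, where $Q_j$ is the charge in $\{x_j\geq0\}$. Further let $E_\Lambda$ be the restriction to $\Lambda=[-\ell,\ell]^d$ and $\Tt_z$ the trace at fugacity $z$. The symbol $\Lim$ denotes the limit $\ell\to\infty$ along a fixed free ultrafilter. It is an ordinary limit if $K=\emptyset$ or if the system is periodic along $K$.

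\begin{defini}
\label{def-Bulk}
For $|I|=2k$, the bulk Chern function of an evolution $V$ is
\begin{equation}
\label{eq-BulkCh}
\Ch_{\{0\}\cup I}(V)=
\frac{\imath(-\imath\pi)^k}{(2k+1)!!}\,
\Lim_\ell\frac{1}{(2\ell+1)^{|K|}}
\sum_{\rho\in\Ss_{\{0\}\cup I}}\!(-1)^\rho\int_0^{2\pi}\!\frac{dt}{2\pi}\,
\Tt_z\Big(\prod_{i=0}^{2k}E_\Lambda(V^*\nabla_{\rho_i}V)\Big),
\end{equation}
where $\Ss_{\{0\}\cup I}$ is the set of orderings of $\{0\}\cup I$.
\end{defini}

The individual summands in \eqref{eq-BulkCh} need not stay bounded. To see that their sum does, it will be rewritten in terms of the cumulants and their densities,
\begin{align*}
\kappa_z(a_1,\ldots,a_m)&\;=\;\partial_{s_1}\cdots\partial_{s_m}\log\Tt_z\big(e^{s_1a_1+\ldots+s_ma_m}\big)\big|_{s=0}\;,
\\
\langle A_1,\ldots,A_m\rangle&\;=\;\Lim_\ell\;(2\ell+1)^{-|K|}\;\kappa_z(E_\Lambda A_1,\ldots,E_\Lambda A_m)\;.
\end{align*}
A tuple in $\Ll$ is called {\em confined} if, for each $j\notin K$, one of its members lies in $\Ll_{\{j\}}$. By Proposition~\ref{prop-Cum}, the bracket is finite on confined tuples and invariant under conjugation. The notation $A^{\times m}$ stands for $m$ equal entries.

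\vspace{.2cm}

For the moment let $|I|$ be arbitrary. Consider a parameter space $X=X_0\times\TM^I$, where $X_0$ is a compact oriented manifold with corners and $\TM^I$ has angles $\phi_j$, $j\in I$. A smooth $\Ll$-valued form $\alpha$ on $X$ is {\em adapted} if, in $\alpha$ and in $d\alpha$, the coefficient of each monomial containing $d\phi_j$ is smooth with values in $\Ll_{\{j\}}$. Let $\alpha$ be an adapted one-form with values in $\Ll_M$ and $\mu$ an adapted function. With $F=d\alpha+\alpha^2$, $D=d+[\alpha,\,\cdot\,]$ and $\dim X=2m+1\geq 3$, one has
\begin{equation}
\label{eq-Stokes}
\int_{\partial X}\langle F^{\times m}\rangle\;=\;0\;,
\qquad
\int_{\partial X}\langle \mu,F^{\times m}\rangle\;=\;\int_X\langle D\mu,F^{\times m}\rangle\;.
\end{equation}
Indeed, at finite $\Lambda$ Stokes' theorem turns the boundary integrals into sums of terms in which $d$ acts on one entry. Monomials of top degree contain all $d\phi_j$. Hence all tuples are confined, and one can pass to the limit. By Proposition~\ref{prop-Cum}(ii), $d$ may then be replaced by $D$, and $DF=0$.

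\vspace{.2cm}

A smooth family of unitaries $U$ over $X$ is called adapted if $\theta=\theta^U=U^*dU$ is adapted with values in $\Ll_M$. As $d\theta=-\theta^2$, the condition on $d\theta$ is automatic. Products and inverses of adapted families are adapted. For $\dim X=2m-1$, let $F=ds\wedge\theta-s(1-s)\theta^2$ be the curvature of $s\theta$ on $[0,1]\times X$ and define
\begin{equation}
\label{eq-W}
W(U)\;=\;\frac{1}{m!}\Big(\frac{\imath}{2\pi}\Big)^m\int_{[0,1]\times X}\langle F^{\times m}\rangle
\;=\;c_m\int_X\langle\theta,(\theta^2)^{\times(m-1)}\rangle\;,
\end{equation}
where $c_m=-(2\pi\imath)^{-m}\frac{(m-1)!}{(2m-1)!}$. By Proposition~\ref{prop-Cum}(ii), $E_\Lambda(\theta^2)$ can be replaced by $(E_\Lambda\theta)^2$ in this expression. The trace of a positive even power of a one-form vanishes, so that only one term remains when the cumulant is expanded into moments:
\begin{equation}
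\label{eq-WTrace}
W(U)\;=\;c_m\,\Lim_\ell\;(2\ell+1)^{-|K|}\int_X\Tt_z\big((E_\Lambda\theta)^{2m-1}\big)\;.
\end{equation}

An evolution $V$ will be identified with its {\em twisted family} $e^{-\imath\phi\cdot Q}\,V(t)\,e^{\imath\phi\cdot Q}$ over $[0,2\pi]\times\TM^I$. This family is adapted by Proposition~\ref{prop-LR}. The integrand in \eqref{eq-WTrace} is then independent of $\phi$, and therefore $\Ch_{\{0\}\cup I}(V)=W(V)$. Clearly $W$ vanishes on families which do not depend on one of the coordinates. It is also additive under stacking of two systems, because cumulants are.

\begin{proposi}
\label{prop-Add}
Let $U$ and $U'$ be adapted families over $X$.

\noindent {\rm (i)} $W(UU')=W(U)+W(U')$ if $\partial X=\emptyset$, or if on $\partial X$ both families are independent of the same angle. If on $\partial X$ both act as the identity on $\Ff_0,\ldots,\Ff_R$, the equality holds up to $O(z^{R+1})$.

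\noindent {\rm (ii)} $W$ is constant along adapted homotopies which are equal to $\one$ on $\partial X$.
\end{proposi}

\noindent {\bf Proof.} Let $\Delta$ be a triangle and $\alpha$ the affine interpolation on $\Delta\times X$ between $0$, $\theta^{U'}$ and $\theta^{UU'}$. Two sides of $\Delta$ give $W(U')$ and $W(UU')$. On the third, $\alpha=U'^*(s\theta^U)U'+U'^*dU'$. Its curvature is conjugate to that of $s\theta^U$, so this side gives $W(U)$. By \eqref{eq-Stokes}, the defect in (i) is thus a multiple of $\int_{\Delta\times\partial X}\langle F^{\times m}\rangle$. This vanishes in the first two cases. In the last one, $F$ vanishes on $\Ff_0,\ldots,\Ff_R$ and Proposition~\ref{prop-Cum}(i) applies. Item (ii) is \eqref{eq-Stokes} for $s\theta$ on $[0,1]^2\times X$. \hfill $\Box$

\vspace{.2cm}

Next let us evaluate the invariant for independent particles, writing $\delta=z\partial_z$. Let $v$ be a loop of unitaries on $\ell^2(\ZM^d,\CM^L)$ whose Hamiltonian decays rapidly off the diagonal and in the directions $M$. Let $\nu(v)$ be given by \eqref{eq-BulkCh} with one-particle operators and the ordinary trace.

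\begin{proposi}
\label{prop-Free}
If $v$ is second quantized with fermions of charge $n$, the Chern function is $n^{k-1}\nu(v)\,\delta^{k+1}\log(1+z^n)$. With bosons of charge $n$, cut off at $R$ particles per site, it is $-n^{k-1}\nu(v)\,\delta^{k+1}\log(1-z^n)+O(z^{R+1})$.
\end{proposi}

\noindent {\bf Proof.} Put $w=z^n$. For a matrix $a$ with second quantization $d\Gamma(a)$, the function $\log\Tt_z(e^{d\Gamma(a)})$ equals $\pm\Tr\log(1\pm we^a)$ up to a constant, with the upper sign for fermions. Hence a cumulant of $k+1$ such operators is $\pm(w\partial_w)^{k+1}\log(1\pm w)$ times the trace of the symmetrized product of the matrices. This applies to the entries of \eqref{eq-W}. Each of the $2k$ spatial derivatives contributes a factor $n$, and $\delta=n\,w\partial_w$. The cut-off does not alter the sectors $\Ff_0,\ldots,\Ff_R$, so Proposition~\ref{prop-Cum}(i) gives the bosonic claim. \hfill $\Box$

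\vspace{.2cm}

For every loop, the coefficient of $z$ in \eqref{eq-BulkCh} is $\nu(V|_{\Ff_1})$. For a covariant $v$, the disorder average of $\nu(v)$ is the odd Chern number of \cite{SS}. In fact, covariance turns the sum over $x_j$ in the trace into a sum over the position $y$ of the cut, and $\sum_y(\chi(x'\geq y)-\chi(x\geq y))=x'-x$. The same applies to the boundary invariant defined next.

\section{Bulk-boundary correspondence for interacting systems}
\label{sec-BBC}

Let $I=J\cup\{d\}$ with $|J|=2k-1$, and denote by $E_+$ and $E_-$ the restrictions to $\{x_d\geq0\}$ and $\{x_d<0\}$. A half-space Hamiltonian has the form
$$
\widehat H(t)\;=\;E_+H(t)+\widetilde H(t)\;,
$$
where the boundary condition $\widetilde H=E_+\widetilde H$ is any self-adjoint, piecewise smooth function with values in $\Ll_{M\cup\{d\}}$. It may contain arbitrary interactions. Let $\widehat V(t)$ be the evolution generated by $\widehat H$. The boundary unitary is $\widetilde V=\widehat V(2\pi)$, as in Theorem~1 of \cite{SS}. For a periodized evolution it equals $e^{2\pi\imath\hat h}\,\widehat U$, where $\widehat U$ is the half-space Floquet operator and $\hat h=E_+h$.

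\vspace{.2cm}

As in the one-particle proof, it is useful to decouple the two halves. Let $V'$ be generated by $\widehat H+E_-H$ and set $Y=V'^*V$. The Hamiltonian of $Y$ is $V'^*(H-\widehat H-E_-H)V'$, which lies in $\Ll_{M\cup\{d\}}$. Since $V$ is a loop, $Y(2\pi)$ is the product of $\widetilde V^*$ and a unitary of the lower half. For every sum $A\in\Ll(S)$ of on-site terms, Proposition~\ref{prop-LR} therefore gives
\begin{equation}
\label{eq-EdgeLoc}
\widetilde V^*A\,\widetilde V-A\;=\;Y(2\pi)\,(E_+A)\,Y(2\pi)^*-E_+A\;\in\;\Ll(S)\cap\Ll_{M\cup\{d\}}\;,
\end{equation}
with bounds uniform in $S$. In particular, the twisted family of $\widetilde V$ over $\TM^J$ is adapted to the partition $(J,M\cup\{d\},K)$.

\begin{defini}
\label{def-Edge}
The boundary Chern function is the value of $W$ on this family, that is,
$$
\widetilde{\Ch}_J(\widetilde V)\;=\;
\frac{\imath(-\imath\pi)^{k-1}}{(2k-1)!!}\,
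\Lim_\ell\frac{1}{(2\ell+1)^{|K|}}
\sum_{\rho\in\Ss_J}(-1)^\rho\;
\Tt_z\Big(\prod_{i=1}^{2k-1}E_\Lambda(\widetilde V^*\nabla_{\rho_i}\widetilde V)\Big)\;.
$$
\end{defini}

For $d=2$ this is $\Tt_z(\widetilde V^*Q_1\widetilde V-Q_1)$, the charge carried along the edge during one period.

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-BBC}.} The argument is valid for any $M$. Smoothness and the value at $z=0$ follow from Proposition~\ref{prop-Cum}(i). The operator $V'(t)$ commutes with $Q_d$ for all $t$, and $Y(t)$ does so for $t=0$ and $t=2\pi$. Hence Proposition~\ref{prop-Add}(i) yields
$$
\Ch_{\{0\}\cup I}(V)\;=\;W(V')+W(Y)\;=\;W(Y)\;.
$$
Now regard $Y$ as a family over $[0,2\pi]\times\TM^J$, adapted to $(J,M\cup\{d\},K)$. Let $\theta=Y^*dY$, and let $F$ and $D$ belong to $s\theta$. Put
$$
\xi\;=\;\imath\,Q_d\;,\qquad\eta\;=\;\xi-Y^*\xi\,Y\;,\qquad\mu\;=\;\xi-s\,\eta\;.
$$
Then $d\eta=[\theta,\xi-\eta]$. Thus $\mu$ is adapted and
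$$
D\mu\;=\;-\eta\,ds-s[\theta,\xi-\eta]+s[\theta,\xi-s\eta]\;=\;-\eta\,ds+s(1-s)[\theta,\eta]\;.
$$
When the angle $\phi_d$ is included, $\theta$ becomes $\theta+\eta\,d\phi_d$, up to conjugation by $e^{\phi_d\xi}$. By the last formula, $F$ then becomes $F+d\phi_d\wedge D\mu$. The coordinates are ordered as $(s,t,\phi_J,\phi_d)$, so that integration over $\phi_d$ gives
$$
W(Y)\;=\;-\,\frac{2\pi}{k!}\Big(\frac{\imath}{2\pi}\Big)^{k+1}\int_{[0,1]\times[0,2\pi]\times\TM^J}\langle D\mu,F^{\times k}\rangle\;.
$$
Let us apply \eqref{eq-Stokes}. The curvature vanishes on the faces $s=0$, $s=1$ and $t=0$. The face $t=2\pi$ has the orientation opposite to $(s,\phi_J)$, and on it $\mu=\imath\,Q_d$. Therefore
$$
W(Y)\;=\;-\,\frac{1}{k!}\Big(\frac{\imath}{2\pi}\Big)^{k}\int_{[0,1]\times\TM^J}\langle Q_d,F^{\times k}\rangle\Big|_{t=2\pi}\;.
$$
At $t=2\pi$ one has $F=F_++F_-$, where $F_+$ is the curvature associated to $\widetilde V^*$ and $F_-$ is supported in the lower half. Cumulants with entries from both halves vanish. With the total charge $N$ and Proposition~\ref{prop-Cum}(iii), it follows that
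$$
\langle Q_d,F^{\times k}\rangle\;=\;\langle Q_d,F_+^{\times k}\rangle\;=\;\langle N,F_+^{\times k}\rangle\;=\;\delta\,\langle F_+^{\times k}\rangle\;.
$$
Hence $W(Y)=-\delta\,W(\widetilde V^*)$, which equals $\delta\,W(\widetilde V)$ by Proposition~\ref{prop-Add}(i). \hfill $\Box$

\section{Quantization at finite density}
\label{sec-Quant}

By Theorem~\ref{theo-BBC} it is sufficient to study the bulk function, which is now written $\Ch(V)$. Until further notice, $K=\emptyset$ and $M$ is arbitrary. The first step expresses $\Ch(V)$ as the trace of a class in $K_0(\Aa)$, where $\Aa$ is the algebra of charge conserving observables. For fermions, this group is known to be a polynomial ring \cite{Ren}.

\begin{proposi}
\label{prop-Rat}
For a loop $V$, there is an $r$ such that $Z^r\,\Ch(V)$ is a polynomial with integer coefficients and of degree at most $r\deg Z$.
\end{proposi}

\noindent {\bf Proof.} The twisted loop is an adapted family over the torus $\TM^{2k+1}$. Let $U$ be any such family and $j\in I$. Let $U^0$ be obtained from $U$ by setting $\phi_j=0$, and put $U'=U(U^0)^*$. Then $W(U')=W(U)$ by Proposition~\ref{prop-Add}(i), and
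$$
\theta^{U'}\;=\;U^0\,(\theta^U-\theta^{U^0})\,(U^0)^*\;.
$$
The $j$th component of the difference is $\theta_j$. The others are integrals over $\phi_j$ of $\partial_j\theta_i=\partial_i\theta_j+[\theta_i,\theta_j]$. Thus {\em all} components of $\theta^{U'}$ lie in $\Ll_{\{j\}}$, and any decay shared by all components of $\theta^U$ is retained.

\vspace{.1cm}

Doing this for each $j\in I$ leads to a family $u$ with $W(u)=\Ch(V)$ and $u^*du\in\Ll_\loc\subset\Aa$. As $u=\one$ at $t=0$, it is a smooth map into the unitary group of $\Aa$. By \eqref{eq-WTrace},
$$
\Ch(V)\;=\;c_{k+1}\int_{\TM^{2k+1}}\Tt_z\big((u^{-1}du)^{2k+1}\big)\;.
$$
This integral is a homotopy invariant of maps into the invertible elements. Hence $u$ can be replaced by $E_\Lambda u$ for one large $\Lambda$, independent of $z$. The algebra $\Aa_\Lambda$ is a direct sum of matrix algebras, and on a summand of charge $n$ one has $\Tt_z=z^nZ^{-|\Lambda|}\,\Tr$. Finally, $c_{k+1}\int\Tr((g^{-1}dg)^{2k+1})$ is an integer for every smooth invertible matrix function $g$ on $\TM^{2k+1}$. This is Bott's integrality of the Chern character on products of spheres, see \cite{BS} for the normalization. The claim follows with $r=|\Lambda|$. \hfill $\Box$

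\vspace{.2cm}

Together with Proposition~\ref{prop-Free}, this shows that $\nu(v)\in\ZM$. The second step decomposes a loop, to any order in $z$, into freely moving clusters of charge $n$. In two dimensions, a related hierarchy of $n$-particle invariants was found in \cite{NALBR}.

\begin{proposi}
\label{prop-Cluster}
For a loop $V$ and every $R$, there are integers $f_n$ and $b_n$ such that
\begin{equation}
\label{eq-Cluster}
\Ch(V)\;=\;\delta^{k+1}\log\,\prod_{n=1}^R\frac{(1+z^n)^{n^{k-1}f_n}}{(1-z^n)^{n^{k-1}b_n}}\;+\;O(z^{R+1})\;.
\end{equation}
If $\hh$ has no odd states, one can take $f_n=0$.
\end{proposi}

\noindent {\bf Proof.} Say that an evolution with Hamiltonian in $\Ll_M$ has order $n$ if $V(2\pi)=\one$ on $\Ff_0,\ldots,\Ff_R$, and $V(t)=\one$ on $\Ff_0,\ldots,\Ff_{n-1}$ for all $t$. We prove \eqref{eq-Cluster} for all such evolutions and all $\hh$ by downward induction on $n$. For $n=R+1$ it follows from Proposition~\ref{prop-Cum}(i), and $n=1$ contains the claim. So let $V$ have order $n\leq R$.

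\vspace{.1cm}

For configurations $c,c'$ of charge $n$, consider the union of their supports. Let $w(c,c')$ be the sum of $1$, its diameter, and the largest value of $|x_j|$, $j\in M$, on it. Let $\Rr$ consist of the even operators on $\Ff_n$ for which all norms
$$
|a|_r\;=\;\sup_c\;\max\Big\{\sum_{c'}w(c,c')^r|a_{cc'}|\,,\;\sum_{c'}w(c,c')^r|a_{c'c}|\Big\}
$$
are finite. Since $w(c,c'')\leq w(c,c')+w(c',c'')-1$, these are algebra norms, and
$$
|a_1\cdots a_m|_r\;\leq\; m^r\sum_i|a_i|_r\prod_{j\neq i}|a_j|_0\;.
$$
Hence power series of radius $1$ can be applied to smooth $\Rr$-valued functions with $|a|_0<1$.

\vspace{.1cm}

If $A\in\Ll_M$ vanishes on $\Ff_0,\ldots,\Ff_{n-1}$, its local term $A^B$ annihilates all configurations with charge less than $n$ in $B$. On $\Ff_n$ it thus only connects configurations contained in $B$, and so $A|_{\Ff_n}\in\Rr$. Conversely, for $a\in\Rr$ put $\iota(a)=\sum_{c,c'}a_{cc'}|c\rangle\langle c'|_B$, where the rank one operator is formed in $\Aa_B$ for the smallest box $B$ containing both supports. A box contains polynomially many configurations of charge $n$. Hence $\iota:\Rr\to\Ll_M$ is continuous. It preserves adjoints, and $\iota(a)$ vanishes on the lower sectors and equals $a$ on $\Ff_n$.

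\vspace{.1cm}

It follows that $u=V|_{\Ff_n}$ is a smooth loop in $\one+\Rr$. Let $P$ project on the configurations of diameter at most $\varrho$, and put $y=\one+P(u-\one)P$. Then $|y-u|_0\leq|u-\one|_1/\varrho$. For large $\varrho$, the unitaries $y_\lambda(y_\lambda^*y_\lambda)^{-1/2}$ with $y_\lambda=u+\lambda(y-u)$ therefore form a smooth homotopy of loops in $\one+\Rr$. It leads from $u$ to a loop $v$ in $\one+P\Rr P$. Labelling a configuration by its first occupied site and its shape gives $P\Ff_n=\ell^2(\ZM^d,\CM^{L_0})\oplus\ell^2(\ZM^d,\CM^{L_1})$, with $L_0$ even and $L_1$ odd shapes. On this space $v$ is a direct sum of two one-particle loops as in Proposition~\ref{prop-Free}.

\vspace{.1cm}

Now enlarge $\hh$ by $L_1$ species of fermions and $L_0$ species of cut-off bosons, all of charge $n$. Let them evolve by the second quantization of $v^*$, and let $V_1$ be the result of stacking this evolution with $V$. Then $V_1$ has order $n$. By Proposition~\ref{prop-Free}, $\Ch(V_1)-\Ch(V)$ has the form \eqref{eq-Cluster}. The new sector of charge $n$ is $\Ff_n\oplus P\Ff_n$, and $V_1$ acts on it as $u\oplus v^*$. This loop is homotopic to $v\oplus v^*$, which is contracted by the usual rotation between the two copies of $P\Ff_n$. Hence there is a smooth unitary function $g(\lambda,t)\in\one+\Rr$ for the enlarged system with
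$$
g(0,t)\,=\,g(\lambda,0)\,=\,g(\lambda,2\pi)\,=\,\one\;,\qquad g(1,t)\,=\,u(t)\oplus v(t)^*\;.
$$
Lift it to the Fock space by solving $\imath\,\partial_\lambda G=\iota(\imath\,\partial_\lambda g\,g^*)\,G$ with $G(0,t)=\one$. For $t=0$ and $t=2\pi$ the generator vanishes. Thus $G_1=G(1,\cdot\,)$ is a loop on all of $\Ff$, and $\Ch(G_1)=0$ by Proposition~\ref{prop-Add}(ii). The evolution $G_1^*V_1$ has order $n+1$. By Proposition~\ref{prop-Add}(i) its Chern function is $\Ch(V_1)+O(z^{R+1})$, which completes the induction. \hfill $\Box$

\vspace{.2cm}

Let us write $\Ch(V)=\sum_{m\geq1}m^ka_mz^m$ near $z=0$ and define $\Pi=\exp(\sum_ma_mz^m/m)$, so that $\Ch(V)=\delta^{k+1}\log\Pi$. By \eqref{eq-Cluster} and $1+z^n=(1-z^{2n})/(1-z^n)$, one has the formal expansion
\begin{equation}
\label{eq-Euler}
\Pi\;=\;\prod_{n\geq1}(1-z^n)^{-e_n}\;,\qquad a_m\;=\;\sum_{n|m}n\,e_n\;,\qquad e_n\,\in\,(n_{\rm odd})^{k-1}\,\ZM\;,
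\end{equation}
where $n_{\rm odd}$ is the odd part of $n$. If $\hh$ has no odd states, then even $e_n\in n^{k-1}\ZM$. A divisor of $mp^r$ which does not divide $mp^{r-1}$ is a multiple of $p^r$. Consequently, for all odd primes $p$ and $m,r\geq1$,
\begin{equation}
\label{eq-Cong}
a_{mp^r}\;\equiv\;a_{mp^{r-1}}\pmod{p^{kr}}\;.
\end{equation}
Rational series obeying such congruences were determined by Minton for $k=1$ \cite{Min} and by M\"uller for $k=2$ \cite{Mul}. The next proof is a variant of their arguments. It is given in full because here only $\sum_m m^ka_mz^m$ is known to be rational.

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-Quant} for $K=\emptyset$ and $k\geq2$.} It suffices to show that $\Pi$ is a rational function. Indeed, it is then defined over $\QM$, and its zeros and poles are poles of $\Ch(V)$, hence zeros of $Z$. As $\Pi(0)=1$, it is a product of integer powers of the $Z_i$.

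\vspace{.1cm}

By Proposition~\ref{prop-Rat} and partial fractions, $a_m=\sum_\gamma S_\gamma(m)\gamma^m$ for $m\geq1$. Here $\gamma$ runs through the distinct inverse zeros of $Z$, and the $S_\gamma$ are Laurent polynomials over its splitting field. Infinitely many primes $p$ split completely in this field, which then embeds into $\QM_p$. Only large primes of this kind will be used. Let $h\geq0$ be minimal such that all $x^hS_\gamma(x)$ are polynomials, and let $\beta_\gamma$ be their constant terms. By Fermat's theorem,
$$
(mp)^h\,a_{mp}\;\equiv\;\sum_\gamma\beta_\gamma\,\gamma^m\pmod p\;.
$$
If $h>0$, the sum is divisible by infinitely many primes and hence vanishes for every $m$. Then all $\beta_\gamma$ vanish, contradicting minimality. So $h=0$, and the same reasoning with $a_{mp}\equiv a_m$ gives $a_m=\sum_\gamma\beta_\gamma\gamma^m$.

\vspace{.1cm}

Now fix $p$ such that the $\gamma$ are units which are distinct modulo $p$. Write $\gamma=\zeta_\gamma\exp(\lambda_\gamma)$ with $\zeta_\gamma^{p-1}=1$ and $\lambda_\gamma\in p\,\ZM_p$. Expanding the exponentials,
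$$
a_{mp^{r+1}}-a_{mp^r}\;\equiv\;m\,(p-1)\,p^r\sum_\gamma\beta_\gamma\,\lambda_\gamma\,\zeta_\gamma^m\pmod{p^{2r}}\;.
$$
As $k\geq2$, the left side is divisible by $p^{2r}$. Letting $r\to\infty$ shows that the sum vanishes for all $m$. The $\zeta_\gamma$ are distinct, so $\beta_\gamma\lambda_\gamma=0$ for each $\gamma$. Hence only roots of unity contribute, and the sequence $a_m$ is bounded. M\"obius inversion in \eqref{eq-Euler} gives $n\,e_n=O(\sqrt n)$, so that almost all of the integers $e_n$ vanish. Thus $\Pi$ is rational, with zeros and poles at roots of unity. \hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-Quant} for $K=\emptyset$ and $k=1$.} Again we show that $\Pi$ is rational. Let $J=\{j\}$, $Q=Q_j$ and $Q'=\widetilde V^*Q\widetilde V=Q+a$, so that $a\in\Ll_\loc$. The limits
$$
g_m\;=\;\lim_\ell\;\Big(\kappa_z\big((E_\Lambda Q')^{\times m}\big)-\kappa_z\big((E_\Lambda Q)^{\times m}\big)\Big)
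$$
are finite sums of brackets containing $a$. By Theorem~\ref{theo-BBC}, $g_1=\delta\log\Pi$ for small $z$. Moreover,
$$
\delta g_m-g_{m+1}\;=\;\lim_\ell\;\kappa_z\big(E_\Lambda(N-Q'),(E_\Lambda Q')^{\times m}\big)\;.
$$
Expand the entries into the operators $\widetilde V^*N_x\widetilde V=N_x+b_x$, where $N_x$ is the charge at $x$. The site of the first entry is separated from the others by the cut $x_j=0$. So the contribution without any $b_x$ vanishes. By \eqref{eq-EdgeLoc}, the rest decays rapidly in the diameter of the set of sites and in the directions $M\cup\{d\}$, uniformly in $\ell$. Thus the limit can be taken term by term. Conjugation by $\widetilde V$ preserves $\Tt_z$, so each term tends to a cumulant of charges on both sides of the cut, which is zero. Hence $g_m=\delta^m\log\Pi$, and for small $z>0$ and $s$
\begin{equation}
\label{eq-Gen}
\exp\Big(\sum_{m\geq1}g_m\frac{s^m}{m!}\Big)\;=\;\frac{\Pi(ze^s)}{\Pi(z)}\;.
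\end{equation}

Next choose a box $B$ with $\|a-E_Ba\|<\epsilon$. As $Q'$ has integer spectrum, the spectrum of $Q+E_Ba$, and hence that of $E_BQ'$, is within $\epsilon$ of $\ZM$. Rounding the eigenvalues of $E_BQ'$ gives $q'\in\Aa_B$. Then $Q''=Q-E_BQ+q'$ has integer spectrum, and $\|Q'-Q''\|<2\epsilon$. The operator
$$
y\;=\;\int_0^{2\pi}\frac{d\phi}{2\pi}\;e^{\imath\phi Q'}e^{-\imath\phi Q''}\;\in\;\one+\Ll_\loc
$$
satisfies $Q'y=yQ''$, and $\|y-\one\|<1$ if $\epsilon$ is small. With $y_\lambda=\one+\lambda(y-\one)$, the path $Q_\lambda=y_\lambda^{-1}Q'y_\lambda$ connects $Q'$ to $Q''$. Its derivative is $[Q_\lambda,C]$ with $C=y_\lambda^{-1}(y-\one)\in\Ll_\loc$. By Proposition~\ref{prop-Cum}(ii), the $g_m$ do not change along this path. So the left side of \eqref{eq-Gen} equals $\Tt_z(e^{sq'})/\Tt_z(e^{sE_BQ})$, which is a rational function of $e^s$. \hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof of Theorem~\ref{theo-Quant} for weak invariants.} Let $\Vv$ be the real span of the functions $\delta^{k+1}\log Z_i$, with only cyclotomic $Z_i$ admitted if $k\geq2$. We show by induction on $|K|$, for all $M$ and $\hh$, that $\Ch(V)\in\Vv$ for loops which are periodic along $K$. The case $K=\emptyset$ was just treated. Take $j\in K$, and let $W'$ be the functional for the partition $(I,M\cup\{j\},K\setminus\{j\})$. The idea is to cut out a thick slab and to close its evolution to a loop.

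\vspace{.1cm}

For a multiple $R\geq0$ of the period, let $V_R$ be generated by $E_{\{x_j\geq R\}}H$, and put $\gamma_R=V_R(2\pi)$ and $Y_R=V_R^*V_0$. The decoupling of Section~\ref{sec-BBC} applies to the cut $x_j=R$. Hence $P(t)=\gamma_RY_R(t)$ is a path from $\gamma_R$ to $\gamma_0$ whose twisted family is adapted for $W'$, and
$$
\theta^P\;=\;\theta^{V_0}+Y_R^*\,(\theta^{\gamma_R}-\theta^{V_R})\,Y_R\;.
$$
Write $\approx$ for equality up to terms bounded in $\Ll(\{x_j=0\}\cup\{x_j=R\})$, uniformly in $R$. Decoupling gives $\theta^{V_R}\approx E_{\{x_j\geq R\}}\theta^V$, likewise for $V_0$, and $\theta^{\gamma_R}\approx0$. The Hamiltonian of $Y_R$ is localized near the slab $\Sigma=\{0\leq x_j<R\}$, so $Y_R^*\theta^{V_R}Y_R\approx\theta^{V_R}$ by Proposition~\ref{prop-LR}. Altogether, $\theta^P\approx E_\Sigma\theta^V$ and $(\theta^P)^2\approx E_\Sigma(\theta^V)^2$. The decay in the directions $I$ and $M$ is uniform in $R$. In the expansion \eqref{eq-Expand}, the two faces thus contribute $O(1)$, and periodicity implies
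\begin{equation}
\label{eq-Slab}
W'(P)\;=\;R\;\Ch(V)+O(1)\;.
\end{equation}

To close the path, add two idle copies of the system. This does not change $\Vv$. Let $S_x$ swap the first two copies at the site $x$, and put $A=\frac\pi2\sum_x(\one-S_x)$. The path
$$
\Gamma(\lambda)\;=\;e^{-\imath\lambda A}\,(\gamma_0\otimes\one\otimes\one)\,e^{\imath\lambda A}\;,\qquad\lambda\in[0,1]\;,
$$
ends at $\one\otimes\gamma_0\otimes\one$ and is adapted for $W'$ by \eqref{eq-EdgeLoc}. Let $T=\tau\otimes\one\otimes\tau^{-1}$, where $\tau$ is the shift by $R$ in direction $j$. It commutes with the twists. It is also a product of two layers of swaps, and hence an evolution. Therefore $W'(T\Gamma T^*)=W'(\Gamma)$ by Proposition~\ref{prop-Cum}(ii). Now $T\Gamma T^*$ runs from $\gamma_R\otimes\one\otimes\one$ to $\one\otimes\gamma_0\otimes\one$. Following $P$, then $\Gamma$, and then $T\Gamma T^*$ backwards gives a closed path $C$ with $W'(C)=W'(P)$. The loop $\gamma_R^*C$ has its Hamiltonian in $\Ll_{M\cup\{j\}}$ and is periodic along $K\setminus\{j\}$. By Proposition~\ref{prop-Add}(i) and the induction hypothesis, $W'(P)=W'(\gamma_R^*C)\in\Vv$. Dividing \eqref{eq-Slab} by $R$ concludes the proof, because the finite-dimensional space $\Vv$ is closed under pointwise limits. \hfill $\Box$

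\vspace{.2cm}

For strong invariants, no assumption on the disorder was needed. For weak ones, the following covers the usual models with independent disorder.

\begin{coro}
\label{coro-Random}
Let $\Omega=\Omega_0^{\ZM^d}$ with a compact metric space $\Omega_0$. Let $(V_\omega)_{\omega\in\Omega}$ be a family of loops which is covariant under the translations along $K$. Suppose that the Hamiltonians are uniformly bounded in $\Ll$, with local terms continuous in $(\omega,t)$. Then the conclusion of Theorem~\ref{theo-Quant} holds for every $\omega$, with real exponents.
\end{coro}

\noindent {\bf Proof.} Fix $z$ and sort the terms of \eqref{eq-Expand} by the $K$-coordinates $y$ of a corner of the first box. This writes $\Ch(V_\omega)$ as the limit of the averages of $f(\tau_y\omega)$ over $y\in[-\ell,\ell]^K$, where $\tau$ is the shift on $\Omega$. The function $f$ is continuous by \eqref{eq-LR}. Let $\omega_\ell$ be the periodic continuation of $\omega$ from $[-\ell,\ell]^K$. By uniform continuity, the averages for $\omega$ and $\omega_\ell$ differ by $o(1)$. The latter is $\Ch(V_{\omega_\ell})\in\Vv$. \hfill $\Box$

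\section{Interacting quantum walks}
\label{sec-QW}

An interacting quantum walk on $\ZM^{d-1}$ is an even, charge conserving unitary $U$ on the Fock space which fixes the vacuum and is quasi-local. The latter means that, for every operator $a$ at a site $x$ and every $r$, $UaU^*$ is within $C_r\|a\|\ell^{-r}$ of an operator supported at distance at most $\ell$ from $x$. It is not assumed that $U$ is generated by a Hamiltonian. Quantum cellular automata are examples, as are the second quantized walks with non-zero winding number studied in \cite{FH}.

\vspace{.2cm}

Every such walk is a boundary unitary. To see this, let $U_r$ be a copy of $U$ in the layer $x_d=r$. The swap of the layers $r$ and $r+1$ is $S_r=e^{-\imath A_r}$, where $A_r=\frac\pi2\sum_x(\one-S_{x,r})$ is built from the swaps of single sites. As in \cite{ANW},
$$
U_r\,U_{r+1}^*\;=\;(U_rS_rU_r^*)\,S_r\;=\;e^{-\imath\,U_rA_rU_r^*}\;e^{-\imath A_r}\;,
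$$
and $U_rA_rU_r^*\in\Ll$ by quasi-locality. Carrying this out first for all even $r$ and then for all odd $r$ produces a loop. Keeping only $r\geq0$ is an admissible boundary condition, and it gives $\widetilde V=U_0$. Hence Definition~\ref{def-Edge} assigns Chern functions to $U$.

\begin{coro}
\label{coro-QW}
The strong Chern function of an interacting quantum walk on $\ZM^{2k-1}$ is $\delta^k\log\Pi$, with $\Pi$ as in Theorem~\ref{theo-Quant}. Let $\nu$ be the winding number of its restriction to $\Ff_1$.

\noindent {\rm (i)} For lattice fermions, $\Pi=(1+z)^\nu$.

\noindent {\rm (ii)} For spins $\frac12$, $\Pi=(1+z)^\nu$ and $\nu$ is divisible by $2^{k-1}$.

\noindent {\rm (iii)} For electrons without double occupancy and $k\geq2$, $\Pi=1$ and $\nu=0$.
\end{coro}

\noindent {\bf Proof.} Apply Theorem~\ref{theo-Quant} and note that $\nu=\Pi'(0)$. In (ii) there are no odd states and $e_2=-\nu$ in \eqref{eq-Euler}. In (iii), $1+2z$ is not cyclotomic. \hfill $\Box$

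\vspace{.2cm}

The same statements hold for loops in dimension $2k$. In three dimensions, they show that a one-particle walk with odd winding number is never the one-magnon sector of a walk of spins $\frac12$. A walk with non-zero winding number has no extension to electrons which excludes double occupancy.

\vspace{.2cm}

Let us finally discuss which functions $\Pi$ occur. For $k=1$, the shift has $\Pi=Z$. Stacking opposite shifts gives every quotient of two partition functions, as in \cite{ZL1}. So the restriction to cyclotomic factors fails for $k=1$. Next consider fermions whose species carry arbitrary odd charges. Then all irreducible factors of $Z$ are products of integer powers of $1+z^n$ with $n$ odd. Theorem~\ref{theo-Quant} and \eqref{eq-Euler} show that $\Pi$ is a finite product
$$
\Pi\;=\;\prod_{n\;{\rm odd}}(1+z^n)^{n^{k-1}f_n}\;,\qquad f_n\in\ZM\;.
$$
Conversely, each such product is realized by Proposition~\ref{prop-Free}, using the loops $e^{-\imath tP}$ for Bloch projections $P$ with prescribed top Chern number. For this class of systems the set of values is thus determined exactly, in every even dimension. Three questions are not settled here: which cyclotomic $\Pi$ are realized by spin systems for $k\geq2$, whether the weak part of Theorem~\ref{theo-Quant} holds for all aperiodic systems, and which further invariants are needed to classify loops up to homotopy.

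\appendix

\section{Resum\'e on extensive observables}
\label{app-ext}

The space $\hh$ has a finite orthonormal basis of states, each with a parity and a charge in $\{0,1,2,\ldots\}$. Exactly one state has charge $0$, and it is even. The Fock space $\Ff$ is the graded tensor product of copies of $\hh$ over $\ZM^d$, spanned by the configurations with finitely many occupied sites. For a finite box $B$, let $\Aa_B$ be the algebra of even, charge conserving operators acting on $B$. Let $\Aa$ be the norm closure of their union. The product state with one-site density matrix $z^{\rm charge}/Z(z)$ is a trace $\Tt_z$ on $\Aa$. For an even, charge conserving operator $A$, let $E_BA\in\Aa_B$ have the same matrix elements as $A$ between configurations supported in $B$. These maps are contractions on $\Aa$, and $E_BE_{B'}=E_{B\cap B'}$.

\vspace{.2cm}

The following description of interactions is adapted from Kapustin and Sopenko \cite{KS}. For $S\subset\ZM^d$, let $\Ll(S)$ consist of the sums $A=\sum_BA^B$ in which $A^B\in\Aa_B$ annihilates the vacuum and, for all $r$,
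\begin{equation}
\label{eq-Norms}
\sup_B\;\big(1+{\rm diam}(B)+{\rm dist}(B,S)\big)^r\,\|A^B\|\;<\;\infty\;.
\end{equation}
Since $A^B$ vanishes unless $B$ is occupied, the sum converges strongly to a bounded operator on each $\Ff_n$. We always use the unique decomposition with $E_\Lambda A=\sum_{B\subset\Lambda}A^B$ for all boxes $\Lambda$. By M\"obius inversion, $A^B$ is a signed sum of at most $4^d$ operators $E_{B'}A$ with $B'\subset B$. A term from $\Aa_{B''}$ in any other decomposition contributes only to $B\subset B''$, so that \eqref{eq-Norms} is preserved. For general $S$, put $E_SA=\sum_{B\subset S}A^B$. Further set
$$
\Ll=\Ll(\ZM^d)\;,\qquad\Ll_M=\Ll\cap\bigcap_{j\in M}\Ll(\{x_j=0\})\;,\qquad\Ll_\loc=\Ll_{\{1,\ldots,d\}}\;.
$$
The last space consists of those $a\in\Aa$ which annihilate the vacuum and satisfy $\|a-E_\Lambda a\|=O(\ell^{-r})$ for all $r$. By truncation, $\one+\Ll_\loc$ is closed under products and under inversion in $\Aa$, and it contains all evolutions generated in $\Ll_\loc$.

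\vspace{.2cm}

A function with values in one of these spaces is called smooth if its local terms are smooth and all derivatives obey \eqref{eq-Norms} locally uniformly. A smooth family of unitaries $U(y)$ is, locally in $y$, the time-one evolution of a self-adjoint $H(t,y)\in\Ll$ which is smooth in both variables. Such families are closed under products and inverses.

\begin{proposi}
\label{prop-LR}
Let $U$ be a smooth family and $A\in\Ll(S)$. Then $[\Ll,A]\subset\Ll(S)$ and $U^*AU\in\Ll(S)$. If $U$ is generated in $\Ll(S')$, then
$$
U^*dU\in\Ll(S')\;,\qquad U^*AU-A\in\Ll(S)\cap\Ll(S')\;,\qquad U^*\nabla_jU\in\Ll_{\{j\}}\cap\Ll(S')\;.
$$
These operations preserve smoothness, with bounds independent of $S$ and $S'$. Moreover, conjugation by $U$ is an automorphism of $\Aa$ preserving $\Tt_z$.
\end{proposi}

\noindent {\bf Proof.} Only overlapping boxes contribute to a commutator, which gives the first claim. Let $U_\Lambda$ be generated by $E_\Lambda H$. The Lieb-Robinson bounds for spins and fermions \cite{NSY1,NSY2} state that, for $a\in\Aa_B$, boxes $B\subset\Lambda\subset\Lambda'$ and every $r$,
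\begin{equation}
\label{eq-LR}
\|U_{\Lambda'}^*\,a\,U_{\Lambda'}-U_\Lambda^*\,a\,U_\Lambda\|\;\leq\;C_r\,\|a\|\,|B|\,\big(1+{\rm dist}(B,\Lambda^c)\big)^{-r}\;,
\end{equation}
where $C_r$ only depends on the norms of $H$ in $\Ll$. They apply to any $\hh$, as it embeds into a fermionic one-site space. The $U_\Lambda$ converge strongly to $U$, and this proves the last claim. Telescoping $U^*A^BU$ over growing neighborhoods of $B$ shows $U^*AU\in\Ll(S)$. The next two claims follow from
$$
U^*\partial_yU=-\imath\int_0^1dt\;U(t)^*\,\partial_yH(t)\,U(t)\;,\qquad
U^*AU-A=\imath\int_0^1dt\;U(t)^*[H(t),A]\,U(t)\;.
$$
For $U^*\nabla_jU$, apply the second of them to both $Q_j$ and $N-Q_j$. Derivatives of all orders are controlled by iterating $\partial_y(U^*AU)=U^*(\partial_yA)U+[U^*AU,U^*\partial_yU]$. \hfill $\Box$

\begin{proposi}
\label{prop-Cum}
{\rm (i)} On confined tuples, $(2\ell+1)^{-|K|}\kappa_z(E_\Lambda A_1,\ldots,E_\Lambda A_m)$ and its $z$-derivatives are continuous multilinear forms, uniformly in $\ell$ and locally uniformly in $z\geq0$. Thus the bracket is smooth in $z$. Its Taylor coefficients at $0$ up to order $R$ depend only on the restrictions of the $A_i$ to $\Ff_0,\ldots,\Ff_R$.

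\noindent {\rm (ii)} Let $(C,A_1,\ldots,A_m)$ be confined. Then $E_\Lambda[C,A_i]$ can be replaced by $[E_\Lambda C,E_\Lambda A_i]$ without changing the limit, and
$$
\sum_i\,\langle A_1,\ldots,[C,A_i],\ldots,A_m\rangle\;=\;0\;.
$$
Brackets of confined tuples are invariant under simultaneous conjugation by an evolution.

\noindent {\rm (iii)} On confined tuples, $z\partial_z\langle A_1,\ldots,A_m\rangle=\langle N,A_1,\ldots,A_m\rangle$.
\end{proposi}

\noindent {\bf Proof.} A cumulant vanishes if its entries split into two groups with disjoint supports. Hence
\begin{equation}
\label{eq-Expand}
\kappa_z(E_\Lambda A_1,\ldots,E_\Lambda A_m)\;=\;\sum_{B_1,\ldots,B_m\subset\Lambda}\kappa_z(A_1^{B_1},\ldots,A_m^{B_m})
\end{equation}
only involves clusters of boxes connected by overlaps. The functional $\partial_z^r\Tt_z$ has norm $O(|B|^r)$ on $\Aa_B$. So the summands and their $z$-derivatives decay rapidly in the diameter of the cluster. By confinement, they also decay rapidly in its distance from $\ZM^K$. The sum is therefore $O(\ell^{|K|})$. By equicontinuity, $\Lim$ commutes with $z$-derivatives and with integrals over parameters. Up to normalization, $\Tt_z=\sum_nz^n\,\Tr_n$ on $\Aa_\Lambda$, with $\Tr_n$ the trace over charge $n$. This implies the rest of (i), as well as (iii).

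\vspace{.1cm}

The difference $E_\Lambda[C,A_i]-[E_\Lambda C,E_\Lambda A_i]$ is bounded in $\Ll(\Lambda^c)$ and retains the decay of $C$ and $A_i$. It thus contributes only $O(\ell^{|K|-1})$ to \eqref{eq-Expand}. The identity in (ii) now follows from the invariance of $\kappa_z$ under conjugation in $\Aa_\Lambda$. Integrating it along an evolution gives the last claim of (ii). \hfill $\Box$

\end{document}
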